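\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\id}{\mathds{1}}
\newcommand{\vk}{\vec{k}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\bt}{\boldsymbol{\tau}}
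\newcommand{\bz}{\boldsymbol{0}}
\newcommand{\sreg}{\sigma^{\mathrm{reg}}}
\newcommand{\ssing}{\sigma^{\mathrm{sing}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the formula for the conductivity matrix\\
at the topological phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fabbri, Marcelli and Giuliani recently computed the Kubo conductivity matrix of
non-interacting electrons on a two-dimensional lattice at a transition between two
insulating phases, where two Bloch bands meet conically at the Fermi energy. It equals
the mean of the conductivities of the two insulators, plus an explicit term for each cone.

We give a short, self-contained proof of their theorem in its full generality. We write
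the conductivity as a sum over interband transitions and find its singularity at a
crossing in closed form, up to an error that is integrable uniformly in the mass and in
the frequency. The theorem then follows from dominated convergence and one arctangent
integral. Two derivatives of the Bloch Hamiltonian suffice for the argument.
\end{abstract}

\tableofcontents

\section{Introduction}

In the integer quantum Hall effect, the transverse conductivity of a two-dimensional
insulator is an integer multiple of $e^2/h$ \cite{Klitzing}. For independent electrons in
a periodic medium this integer is a Chern number \cite{TKNN}, and the quantization has
been proved also for disordered systems \cite{BES} and for gapped interacting ones
\cite{HM,GMP17}. A periodic system can change its Chern number only by closing its gap,
and Drouot \cite{Drouot} showed that the bands then generically meet at finitely many
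conical points. If these lie at the Fermi energy, the system at the topological phase
transition is a semi-metal, and one may ask for its conductivity.

Computations for Dirac fermions \cite{Haldane,LFSG} predict that, in units
$e^2/\hbar=1$, each isotropic cone adds $1/16$ to the longitudinal conductivity, and that
the Hall conductivity lies halfway between the two adjacent plateaus. The first prediction
was proved for weakly interacting graphene in \cite{GMP12} and for the weakly interacting
Haldane model in \cite{GJMP,GMP20}. The second was proved for the latter model in
\cite{FGR}. For general non-interacting systems, isotropic cones with time-reversal
symmetry were treated in \cite{CFLS}, and the longitudinal conductivity of tilted,
anisotropic cones in \cite{MPP}.

The whole matrix was obtained by Fabbri, Marcelli and Giuliani \cite{FMG}. They consider a
Hamiltonian depending on a mass parameter $m$, whose gap closes only at $m=0$, at $N$
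Fermi points. If at $m=0$ the gap is $2|A_\omega\vk'|+\Or(|\vk'|^2)$ at relative momentum
$\vk'$ from the $\omega$-th Fermi point, their result is
\begin{equation}\label{eq:intro}
\sigma(0)=\frac12\lim_{\epsilon\to0^+}\big(\sigma(\epsilon)+\sigma(-\epsilon)\big)
+\frac1{16}\sum_{\omega=1}^N\frac{A_\omega^TA_\omega}{|\det A_\omega|}.
\end{equation}
Section \ref{sec:model} gives the precise statement.

The only earlier proof of \eqref{eq:intro} that we know is the one in \cite{FMG}, which
works with propagators in frequency-momentum space. It splits off the two critical bands
by a Kato--Nagy unitary and smooth cut-offs. It then localizes to a region that shrinks
with the mass and estimates three remainders. Finally it rotates the linearized model to
Dirac form, removes the tilt of the cone by a contour shift and symmetry identities, and
takes the value $1/16$ from \cite{GMP12}.

We show that these steps can be avoided. At frequency $-\eta$, the Kubo quotient is the
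integral over the Brillouin zone of a finite sum $F$ over interband transitions. Near a
Fermi point, let $2\rho(\vk',m)$ be the gap to leading order. First-order perturbation
theory, applied to the projectors of the two critical bands, gives
\begin{equation}\label{eq:introF}
F_{ij}=\frac{\eta\,\partial_i\partial_j\rho-2\varepsilon_{ij}\,m\det J/\rho}{4\rho^2+\eta^2}
+\Or\Big(\frac1{|\vk'|+|m|}\Big)\qquad\text{uniformly in }\eta,
\end{equation}
where $J$ is a constant matrix and $\varepsilon_{ij}$ is the antisymmetric symbol. The
error is integrable in two dimensions, so its contribution is the same whether $m$ or
$\eta$ is the last to vanish. At $\eta=0$ the explicit term is odd in $(\vk',m)$ and
cancels from $\sigma(\epsilon)+\sigma(-\epsilon)$. At $m=0$ its integral is an arctangent
and produces the last term of \eqref{eq:intro}. The tilt drops out because only energy
differences and interband matrix elements enter $F$.

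The theorem is due to \cite{FMG}, and our contribution is the reduction of its proof to
the single estimate \eqref{eq:introF}. The ingredients have precedents. The sum over
interband transitions is the classical form of the Kubo formula \cite{Kubo,TKNN}, and the
analyses of semi-metals in \cite{CFLS,MPP} also proceed at fixed momentum in a
one-particle setting. The use of parity near the cone to compare $\sigma(0)$ with the mean
of $\sigma(\pm\epsilon)$ comes from \cite{FGR} and is central to \cite{FMG}. Bellissard
\cite{Bellissard} and Drouot \cite[Sections 1.2 and 5]{Drouot} expanded the critical
$2\times2$ block in Pauli matrices to compute the jump of the Chern number, and at
$\eta=0$ the explicit term in \eqref{eq:introF} is the familiar Berry curvature of that
block. We use none of the results of these papers in the proof.

\paragraph{Outlook.} Our argument relies on the exact diagonalization of the Hamiltonian.
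It therefore gives no information on interacting systems, for which the propagator
formalism of \cite{FMG} is intended as a starting point.

\paragraph{Organization of the paper.} Section \ref{sec:model} defines the model and
states Theorem \ref{thm:main} and Corollary \ref{cor:rot}. The theorem is proved in
Section \ref{sec:proof}, and the corollary in Appendix \ref{app:rot}.

\section{The model and the main results}\label{sec:model}

We use the setting of \cite[Section 2]{FMG}, with lighter notation. Let
$\Lambda\subset\RR^2$ be a Bravais lattice with dual lattice $\Lambda^*$. Its unit cell
has area $|\mathcal C|$ and contains $M$ sites, at positions
$\vec\delta_1,\dots,\vec\delta_M$. We set $\Lambda_L=\Lambda/L\Lambda$,
$\BZ=\RR^2/\Lambda^*$ and $\BZ_L=(L^{-1}\Lambda^*)/\Lambda^*$.

\begin{assumption}\label{as:kernel}
For each $m\in[-m_0,m_0]$, where $m_0>0$, the hopping kernel
$H^0(\,\cdot\,;m)\colon\Lambda\to\mathrm{Mat}(M,\CC)$ decays exponentially and satisfies
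$H^0(\vec x;m)^\dagger=H^0(-\vec x;m)$. The Bloch Hamiltonian
$\hat H^0(\vk;m)=\sum_{\vec x\in\Lambda}e^{i\vk\cdot\vec x}H^0(\vec x;m)$ is of class
$\mathscr C^2$ on $\BZ\times[-m_0,m_0]$.
\end{assumption}

Given the chemical potential $\mu$, we write $H(\vk;m)=\hat H^0(\vk;m)-\mu$. Its
eigenvalues $E_1\le\dots\le E_M$ are continuous functions of $(\vk;m)$.

\begin{assumption}\label{as:bands}
There are an index $1\le n<M$ and distinct \emph{Fermi points}
$\vk_{F,1},\dots,\vk_{F,N}\in\BZ$ with the following properties. We write $E_-=E_n$ and
$E_+=E_{n+1}$.
\begin{enumerate}
\item\label{it:gap} We have $E_-\le0\le E_+$, and each of $E_\pm$ vanishes exactly at the
points $(\vk_{F,\omega};0)$, which we call the \emph{nodes}.
\item\label{it:others} There is $\Delta_0>0$ such that $|E_a(\vk;0)|\ge\Delta_0$ for all
$\vk$ and all $a\ne n,n+1$.
\item\label{it:cone} For each $\omega$, as $\bq=(\vk',m)\to\bz$ in $\RR^3$,
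\begin{equation}\label{eq:cone}
E_\pm(\vk_{F,\omega}+\vk';m)=\ell_\omega(\bq)\pm\rho_\omega(\bq)+\Or(|\bq|^2),
\end{equation}
where
\[
\ell_\omega(\bq)=\vec c_\omega\cdot\vk'+u_\omega m,\qquad
\rho_\omega(\bq)=\sqrt{|A_\omega\vk'|^2+w_\omega^2m^2+m\,\vec b_\omega\cdot\vk'},
\]
with $\vec c_\omega,\vec b_\omega\in\RR^2$, $u_\omega\in\RR$, $w_\omega>0$ and $A_\omega$ a
real invertible $2\times2$ matrix. Moreover, for some $C_\star>0$ and all $\bq\in\RR^3$,
\begin{equation}\label{eq:tilt}
\rho_\omega(\bq)-|\ell_\omega(\bq)|\ge C_\star(|\vk'|+|m|).
\end{equation}
\end{enumerate}
\end{assumption}

For $\vec x\in\Lambda_L$, let $\psi_{\vec x}$ be the column of the $M$ fermionic
annihilation operators of the cell $\vec x$. The modes
$\hat\psi_{\vk}=L^{-1}\sum_{\vec x\in\Lambda_L}e^{i\vk\cdot\vec x}\psi_{\vec x}$,
$\vk\in\BZ_L$, obey the canonical anti-commutation relations. With periodic boundary
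conditions, the Hamiltonian and the total current given by the Peierls substitution are
\[
\mathcal H_L=\sum_{\vk\in\BZ_L}\hat\psi^\dagger_{\vk}\,H(\vk;m)\,\hat\psi_{\vk},\qquad
\mathcal J_j=\sum_{\vk\in\BZ_L}\hat\psi^\dagger_{\vk}\,\Gamma^L_j(\vk;m)\,\hat\psi_{\vk}
\quad(j=1,2),
\]
where
\[
\Gamma^L_j(\vk;m)_{rr'}=i\sum_{\vec x\in\Lambda}e^{i\vk\cdot\vec x}
\big(\vec\pi_L(-\vec x)+\vec\delta_{r'}-\vec\delta_r\big)_j\,H^0_{rr'}(\vec x;m).
\]
Here $\vec\pi_L(\vec x)$ is the representative of $\vec x$ modulo $L\Lambda$ in the
centered box of $L\times L$ cells. By the exponential decay, $\Gamma_j^L$ converges as
$L\to\infty$, uniformly in $\vk$, to the Hermitian matrix
\begin{equation}\label{eq:vertex}
\Gamma_j=-\partial_{k_j}H-i[X_j,H],\qquad
X_j=\mathrm{diag}\big((\vec\delta_1)_j,\dots,(\vec\delta_M)_j\big),
\end{equation}
which is of class $\mathscr C^1$ in $(\vk;m)$.

\begin{definition}\label{def:sigma}
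Let $\langle\,\cdot\,\rangle$ be the Gibbs state of $\mathcal H_L$ at inverse temperature
$\beta$. Let $\mathcal J_j(t)=e^{t\mathcal H_L}\mathcal J_je^{-t\mathcal H_L}$, and let
$\mathbf T$ order operators by decreasing time. For $p_0\in\RR$ put
$p_{0,\beta}=\frac{2\pi}\beta\lfloor\frac{\beta p_0}{2\pi}\rfloor$. The
\emph{current-current correlator} is
\begin{multline}\label{eq:K}
\hat K_{ij}(p_0;m)=\lim_{\beta\to\infty}\lim_{L\to\infty}\frac1{\beta L^2|\mathcal C|}
\int_0^\beta dt_1\int_0^\beta dt_2\;e^{-ip_{0,\beta}(t_1-t_2)}\\
\times\Big[\big\langle\mathbf T\,\mathcal J_i(t_1)\mathcal J_j(t_2)\big\rangle
-\langle\mathcal J_i\rangle\langle\mathcal J_j\rangle\Big],
\end{multline}
and the \emph{conductivity matrix}, in units $e^2/\hbar=1$, is
\[
\sigma_{ij}(m)=\lim_{p_0\to0^-}\frac{\hat K_{ij}(p_0;m)-\hat K_{ij}(0;m)}{p_0}.
\]
\end{definition}

\begin{theorem}[Fabbri, Marcelli, Giuliani \cite{FMG}]\label{thm:main}
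Let Assumptions \ref{as:kernel} and \ref{as:bands} hold. Then $\sigma(m)$ exists for every
$m\in[-m_0,m_0]$, and for $i,j\in\{1,2\}$
\begin{equation}\label{eq:main}
\sigma_{ij}(0)=\frac12\lim_{\epsilon\to0^+}
\big(\sigma_{ij}(\epsilon)+\sigma_{ij}(-\epsilon)\big)
+\frac1{16}\sum_{\omega=1}^N\frac{(A_\omega^TA_\omega)_{ij}}{|\det A_\omega|}.
\end{equation}
\end{theorem}

\begin{remark}
We add two comments on the statement.
\begin{enumerate}
\item In \cite{FMG} the Bloch Hamiltonian is analytic in $(\vk;m)$, whereas we ask for
$\mathscr C^2$. The other hypotheses are the same. The last term is written there in terms
of $|A_\omega|=(A_\omega^TA_\omega)^{1/2}$, whose determinant is $|\det A_\omega|$.
\item For $m\ne0$ the matrix $\sigma(m)$ is antisymmetric, and $2\pi\sigma_{12}(m)$ is a
Chern number \cite{TKNN}. The proof below does not need this fact.
\end{enumerate}
\end{remark}

\paragraph{Systems with an emergent discrete rotational symmetry.}
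For completeness we also recover the corollary drawn in \cite{FMG}. For small $\bq$, let
$h_\omega(\vk';m)$ be the product of $H(\vk_{F,\omega}+\vk';m)$ with the spectral
projector of its eigenvalues $E_\pm$.

\begin{assumption}\label{as:rot}
For each $\omega$ there are a constant unitary matrix $W_\omega$ and a rotation
$R_\omega\ne\pm\id_2$ of the plane such that
$W_\omega^\dagger h_\omega(\vk';m)W_\omega=h_\omega(R_\omega\vk';m)+\Or(|\bq|^2)$.
\end{assumption}

\begin{corollary}[\cite{FMG}]\label{cor:rot}
If Assumption \ref{as:rot} holds as well, the last term of \eqref{eq:main} equals
$\frac N{16}\delta_{ij}$.
\end{corollary}

\section{Proof of the main theorem}\label{sec:proof}

The proof has three steps.
\begin{enumerate}
\item We express the difference quotient in Definition \ref{def:sigma} as the integral of a
sum $F$ over interband transitions.
\item We find the singular part of $F$ at a node.
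\item We integrate the singular part, and pass to the limit in the rest by dominated
convergence.
\end{enumerate}

\subsection{Reduction to interband transitions}

At each $(\vk;m)$ choose an orthonormal basis with $H\phi_a=E_a\phi_a$, and set
\[
Q^{ab}_{ij}=\langle\phi_a,\Gamma_i\phi_b\rangle\langle\phi_b,\Gamma_j\phi_a\rangle,\qquad
\Delta_{ab}=E_b-E_a .
\]
Away from the nodes, and for $\eta\ge0$, define
\begin{equation}\label{eq:F}
F_{ij}(\vk;m,\eta)=\sum_{a\le n<b}2\im\frac{Q^{ab}_{ij}}{\Delta_{ab}(\Delta_{ab}-i\eta)}.
\end{equation}
Grouping the terms by eigenspaces shows that $F$ does not depend on the choice of basis.
Consequently $F$ is continuous away from the nodes, even where other bands cross. Indeed,
along any convergent sequence of points, a subsequence of the chosen bases converges to an
eigenbasis at the limit point.

\begin{lemma}\label{lem:interband}
The limits in \eqref{eq:K} exist, and for all $m\in[-m_0,m_0]$ and $\eta>0$
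\begin{equation}\label{eq:quotient}
\frac{\hat K_{ij}(-\eta;m)-\hat K_{ij}(0;m)}{-\eta}
=\int_\BZ\frac{d\vk}{(2\pi)^2}\,F_{ij}(\vk;m,\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(E)=(1+e^{\beta E})^{-1}$. By cyclicity of the trace, the integrand in \eqref{eq:K}
is a $\beta$-periodic function of $t=t_1-t_2$, so
$\beta^{-1}\int dt_1\int dt_2$ may be replaced by $\int_0^\beta dt$. For $0<t<\beta$, Wick's
rule gives for the square bracket
\[
\sum_{\vk\in\BZ_L}\Tr\big\{f(H)e^{tH}\,\Gamma_i^L\,(1-f(H))e^{-tH}\,\Gamma_j^L\big\}.
\]
After division by $L^2|\mathcal C|$ this is a Riemann sum. We let $L\to\infty$, evaluate
the trace in the basis $(\phi_a)$, and integrate over $t$, using
$e^{-i\beta p_{0,\beta}}=1$. The result is
\begin{equation}\label{eq:lehmann}
\int_\BZ\frac{d\vk}{(2\pi)^2}\sum_{a,b=1}^MQ^{ab}_{ij}\,
\frac{f(E_a)-f(E_b)}{\Delta_{ab}+ip_{0,\beta}},
\end{equation}
where the fraction means $-f'(E_a)$ if its denominator vanishes.

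Let $d=\min_a|E_a(\vk;m)|$. By Assumption \ref{as:bands}, for fixed $m$ the function $d$ is
at least a positive constant times the distance from $\vk$ to the Fermi points. Hence $1/d$
is integrable on $\BZ$. If $E_a$ and $E_b$ have opposite signs, the fraction in
\eqref{eq:lehmann} has modulus at most $1/d$. If they have the same sign, the mean value
theorem bounds it by $\beta e^{-\beta d}$, which is at most $1/d$ and tends to zero as
$\beta\to\infty$. Since $Q^{ba}_{ij}=\overline{Q^{ab}_{ij}}$, dominated convergence yields
\[
\hat K_{ij}(p_0;m)=\int_\BZ\frac{d\vk}{(2\pi)^2}\sum_{a\le n<b}
2\re\frac{Q^{ab}_{ij}}{\Delta_{ab}+ip_0}.
\]
Subtracting the values at $p_0=-\eta$ and $p_0=0$ gives \eqref{eq:quotient}.
\end{proof}

\subsection{Reduction to the singular part}

We write $\partial_i=\partial/\partial k'_i$, and we set
$\varepsilon_{12}=-\varepsilon_{21}=1$ and $\varepsilon_{11}=\varepsilon_{22}=0$.

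\begin{proposition}\label{prop:sing}
For each $\omega$ there is a real $3\times3$ matrix $J_\omega$ with
$|J_\omega\bq|=\rho_\omega(\bq)$ such that, as $\bq=(\vk',m)\to\bz$ and uniformly in
$\eta\ge0$,
\begin{equation}\label{eq:estimate}
F_{ij}(\vk_{F,\omega}+\vk';m,\eta)=G_{\omega;ij}(\bq,\eta)+\Or(|\bq|^{-1}),
\end{equation}
where
\begin{equation}\label{eq:G}
G_{\omega;ij}(\bq,\eta)=
\frac{\eta\,\partial_i\partial_j\rho_\omega-2\varepsilon_{ij}\,m\det J_\omega/\rho_\omega}
{4\rho_\omega^2+\eta^2}.
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $\omega$ and regard all quantities as functions of a small $\bq\ne\bz$.
By \eqref{eq:tilt}, $\rho$ is bounded above and below by positive multiples of $|\bq|$.

\medskip\noindent\textbf{The projectors.}
Let $P_\pm$ be the rank-one eigenprojectors of $E_\pm$, and let $\Pi$ be the projector onto
the two-dimensional kernel of $H(\bz)$. By Assumption \ref{as:bands}.\ref{it:others},
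\begin{equation}\label{eq:sum}
P:=P_++P_-=\frac1{2\pi i}\oint_{|z|=\Delta_0/2}\frac{dz}{z-H(\bq)}=\Pi+\Or(|\bq|).
\end{equation}
Write $H(\bq)=H(\bz)+V(\bq)+\Or(|\bq|^2)$ with $V$ linear. Since $H(\bz)\Pi=\Pi H(\bz)=0$,
we have $PH(\bz)P=(P-\Pi)H(\bz)(P-\Pi)=\Or(|\bq|^2)$. Therefore
\[
E_+P_++E_-P_-=PH(\bq)P=\Pi V(\bq)\Pi+\Or(|\bq|^2).
\]
Inserting \eqref{eq:cone} and \eqref{eq:sum}, we obtain
\begin{equation}\label{eq:diff}
\rho(\bq)\,(P_+-P_-)=D(\bq)+\Or(|\bq|^2),\qquad D(\bq):=\Pi V(\bq)\Pi-\ell(\bq)\Pi .
\end{equation}
The left-hand side has trace zero and norm $\rho(\bq)$. Both $D$ and $\rho$ are homogeneous
of degree one, so letting $\bq\to\bz$ along rays shows that $\Tr D(\bq)=0$ and
$\|D(\bq)\|=\rho(\bq)$ exactly. Let $\bt=(\tau_1,\tau_2,\tau_3)$ be the Pauli matrices in
an orthonormal basis of $\Ran\Pi$, extended by zero to $\CC^M$. As $D$ is Hermitian,
traceless and linear in $\bq$, we can write $D(\bq)=(J\bq)\cdot\bt$ with $J$ real and
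$|J\bq|=\rho(\bq)$. Now \eqref{eq:sum} and \eqref{eq:diff} give
\begin{equation}\label{eq:proj}
P_\pm=\tfrac12(\Pi\pm\bn\cdot\bt)+\Or(|\bq|),\qquad\bn=J\bq/|J\bq|.
\end{equation}

\medskip\noindent\textbf{The matrix element.}
Let $\bv_1,\bv_2,\bv_3$ be the columns of $J$. Since $\Pi[X_i,H(\bz)]\Pi=0$,
Eq.~\eqref{eq:vertex} gives
\[
\Pi(\Gamma_i+c_i)\Pi=-\partial_iD+\Or(|\bq|)=-\bv_i\cdot\bt+\Or(|\bq|),
\]
where $c_1,c_2$ are the components of $\vec c$. Because $P_-P_+=0$, adding constants to
$\Gamma_i$ and $\Gamma_j$ does not change
$Q^{n,n+1}_{ij}=\Tr\{P_-\Gamma_iP_+\Gamma_j\}$. Hence, by \eqref{eq:proj},
$Q^{n,n+1}_{ij}=Q^0_{ij}+\Or(|\bq|)$ with
\begin{align*}
Q^0_{ij}&=\tfrac14\Tr\big\{(\Pi-\bn\cdot\bt)(\bv_i\cdot\bt)(\Pi+\bn\cdot\bt)(\bv_j\cdot\bt)\big\}\\
&=\bv_i\cdot\bv_j-(\bn\cdot\bv_i)(\bn\cdot\bv_j)-i\,\bn\cdot(\bv_i\times\bv_j)\\
&=\rho\,\partial_i\partial_j\rho-i\,\varepsilon_{ij}\,m\det J/\rho .
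\end{align*}
The second line is the algebra of the Pauli matrices. The third follows from
$\rho=|J\bq|$ and $J\bq=k_1'\bv_1+k_2'\bv_2+m\bv_3$.

\medskip\noindent\textbf{The error.}
The terms of \eqref{eq:F} with $(a,b)\ne(n,n+1)$ are uniformly bounded, since they have
$\Delta_{ab}\ge\Delta_0/2$. In the remaining term,
$\Delta_{n,n+1}=2\rho+\Or(|\bq|^2)$ by \eqref{eq:cone}. For every $\eta\ge0$, the function
$g(\Delta)=[\Delta(\Delta-i\eta)]^{-1}$ satisfies $|g|\le\Delta^{-2}$ and
$|g'|\le2\Delta^{-3}$ on $\Delta>0$. As $Q^0_{ij}$ is bounded,
\[
Q^{n,n+1}_{ij}\,g(\Delta_{n,n+1})-Q^0_{ij}\,g(2\rho)
=\Or\big(|\bq|\cdot|\bq|^{-2}+|\bq|^2\cdot|\bq|^{-3}\big)=\Or(|\bq|^{-1}).
\]
Finally, $2\im\big(Q^0_{ij}\,g(2\rho)\big)$ is the expression \eqref{eq:G}.
\end{proof}

\subsection{Computation of the conductivity matrix}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $m\ne0$, then $F(\,\cdot\,;m,\,\cdot\,)$ is continuous on $\BZ\times[0,1]$. By
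Lemma \ref{lem:interband}, $\sigma(m)$ exists and equals
$(2\pi)^{-2}\int_\BZ F(\vk;m,0)\,d\vk$.

Let $U_\omega=\{\vk':|A_\omega\vk'|\le\kappa\}$. We fix $\kappa\in(0,m_0]$ so small that
the ellipses $\vk_{F,\omega}+U_\omega$ embed disjointly in $\BZ$, and that
\eqref{eq:estimate} holds for $\vk'\in U_\omega$ and $|m|\le\kappa$. For $|m|\le\kappa$ and
$0\le\eta\le1$, not both zero, we split
\begin{equation}\label{eq:split}
\int_\BZ\frac{d\vk}{(2\pi)^2}\,F(\vk;m,\eta)
=\sreg(m,\eta)+\sum_{\omega=1}^N\ssing_\omega(m,\eta),\qquad
\ssing_\omega=\int_{U_\omega}\frac{d\vk'}{(2\pi)^2}\,G_\omega .
\end{equation}
Thus $(2\pi)^2\sreg$ is the integral of $F-G_\omega$ over the ellipses plus the integral of
$F$ over their complement. The first integrand is bounded by a constant times $1/|\vk'|$,
by Proposition \ref{prop:sing}, and the second is bounded by compactness. Both bounds are
uniform in $(m,\eta)$, and both integrands are continuous in $(m,\eta)$ whenever $\vk$ is
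not a Fermi point. By dominated convergence, $\sreg$ extends continuously to
$(m,\eta)=(0,0)$.

\medskip\noindent\textbf{The case $\eta=0$.}
The function $G_{\omega;ij}(\bq,0)=-\varepsilon_{ij}\,m\det J_\omega/(2\rho_\omega^3)$ is
odd in $\bq$, and $U_\omega=-U_\omega$. So $\ssing_\omega(m,0)$ is odd in $m$, and
\begin{equation}\label{eq:massive}
\tfrac12\big(\sigma(\epsilon)+\sigma(-\epsilon)\big)
=\tfrac12\big(\sreg(\epsilon,0)+\sreg(-\epsilon,0)\big)
\xrightarrow[\epsilon\to0^+]{}\sreg(0,0).
\end{equation}

\medskip\noindent\textbf{The case $m=0$.}
Write $A_\omega\vk'=s\vec e$ with $s>0$ and $|\vec e\,|=1$. Then $\rho_\omega=s$, and its
Hessian in $\vk'$ is $s^{-1}A_\omega^T(\id_2-\vec e\,\vec e^{\,T})A_\omega$. The integral
of $\id_2-\vec e\,\vec e^{\,T}$ over the unit circle is $\pi\id_2$. Therefore
\[
\ssing_\omega(0,\eta)
=\frac{A_\omega^TA_\omega}{4\pi|\det A_\omega|}\int_0^\kappa\frac{\eta\,ds}{4s^2+\eta^2}
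=\frac{A_\omega^TA_\omega}{8\pi|\det A_\omega|}\arctan\frac{2\kappa}\eta
\xrightarrow[\eta\to0^+]{}\frac{A_\omega^TA_\omega}{16|\det A_\omega|}.
\]
By \eqref{eq:quotient} and \eqref{eq:split}, $\sigma(0)$ exists and equals $\sreg(0,0)$
plus the sum of these limits. Together with \eqref{eq:massive}, this is \eqref{eq:main}.
\end{proof}

\begin{remark}
The proof gives two further facts.
\begin{enumerate}
\item The function $G_\omega$ vanishes when $m=\eta=0$. Hence the first term on the right
of \eqref{eq:main} is the absolutely convergent integral
$(2\pi)^{-2}\int_\BZ F(\vk;0,0)\,d\vk$, computed at the transition itself. Since
$Q^{ab}_{ji}=\overline{Q^{ab}_{ij}}$, it is the antisymmetric part of $\sigma(0)$.
\item The integral $\int_{U_\omega}|m\det J_\omega|\,\rho_\omega^{-3}\,d\vk'$ is the solid
angle subtended at the origin by the planar region $J_\omega(U_\omega\times\{m\})$, and it
tends to $2\pi$ as $m\to0$. So
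$\sigma_{12}(0^\pm)=\sreg_{12}(0,0)\mp\frac1{4\pi}\sum_\omega\sgn\det J_\omega$. This
recovers the formula of \cite{Bellissard,Drouot} for the jump of the Chern number, up to
the choice of orientation.
\end{enumerate}
\end{remark}

\appendix
\section{Systems with a rotation symmetry}\label{app:rot}

\begin{proof}[Proof of Corollary \ref{cor:rot}]
The largest and smallest eigenvalues of $h_\omega(\vk';0)$ are $E_+$ and $E_-$, and they
differ by $2|A_\omega\vk'|+\Or(|\vk'|^2)$. The ordered eigenvalues of a Hermitian matrix
are Lipschitz functions of the matrix, so Assumption \ref{as:rot} gives
$|A_\omega R_\omega\vk'|=|A_\omega\vk'|+\Or(|\vk'|^2)$. By homogeneity the error vanishes.
Thus $R_\omega$ commutes with $A_\omega^TA_\omega$ and preserves its eigenspaces. A
rotation other than $\pm\id_2$ preserves no line, so $A_\omega^TA_\omega$ is a multiple of
the identity, and $A_\omega^TA_\omega/|\det A_\omega|=\id_2$.
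\end{proof}

\end{document}
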